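\documentclass[11pt]{article}

\usepackage[letterpaper,width=135mm,height=203mm]{geometry}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newenvironment{Proof}{\textsc{Proof.}}{\hspace{8mm}\mbox{\textsc{qed}}\smallskip}

\newcommand{\curlyG}{\mathcal{G}}
\newcommand{\curlyE}{\mathcal{E}}

\begin{document}

\begin{center}
\textbf{\large A Short Proof of the Characterization of Graphs\\ with Maximum Isolation Number}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A set of vertices is isolating if the vertices it fails to dominate are pairwise nonadjacent.
Apart from $K_2$ and $C_5$, a connected graph of order $n$ has an isolating set of size at most $n/3$.
Boyer and Goddard proved that the graphs needing $n/3$ vertices form one infinite family together with
fourteen exceptions; their proof is an induction that starts from a computer search.
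We give a direct proof that uses neither induction nor a computer.
We also obtain their theorem on three disjoint isolating sets, and hence the bound itself,
from a single depth-first search.
\end{abstract}

\section{Introduction}

Following Caro and Hansberg~\cite{CH}, call a set $X$ of vertices of a graph $G$ \textit{isolating}
if deleting its closed neighborhood $N[X]$ leaves no edge. The least size of such a set is the
\textit{isolation number} $\iota(G)$. The parameter is also known as the vertex-edge domination
number~\cite{LHHF}. The basic upper bound is due to Caro and Hansberg and to \.{Z}yli\'{n}ski:

\begin{theorem} \textup{\cite{CH,Zylinski}} \label{t:bound}
Every connected graph $G$ of order $n$ other than $K_2$ and $C_5$ satisfies $\iota(G)\le n/3$.
\end{theorem}

We call $K_2$ and $C_5$ \textit{bad}, and we call a connected graph with $\iota(G)=n/3$ \textit{extremal}.
The extremal trees were found by Krishnakumari et al.~\cite{KVK}. Lema\'{n}ska et al.~\cite{LMS}
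constructed an infinite family $\curlyG$ of extremal graphs, and settled the cases of unicyclic and block graphs.
Boyer and Goddard~\cite{BG} then showed that exactly fourteen extremal graphs lie outside~$\curlyG$.
They examine all connected graphs of order~$9$ by computer. For larger orders they remove a star,
apply induction, and go through the ways in which the star can be attached to a member of $\curlyG$
or to an exceptional graph.

In Section~\ref{s:extremal} we prove their characterization directly. One counting lemma shows that an
extremal graph is in $\curlyG$, or consists of two $5$-cycles sharing a vertex, or is Hamiltonian.
The remaining thirteen exceptions then appear when one asks which chords a Hamiltonian cycle can have.

Boyer and Goddard also strengthened Theorem~\ref{t:bound} to a partition into three isolating sets,
by way of Thomassen's classification of the graphs without a separating cycle.
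Section~\ref{s:disjoint} gives a short proof that avoids this classification. Thus the paper relies only on
textbook facts.

\section{Three Disjoint Sets from One Search} \label{s:disjoint}

Given a coloring of the vertices with $0,1,2$, call a vertex \textit{deficient} if some color is absent from
its closed neighborhood.

\begin{theorem} \textup{\cite{BG}} \label{t:disjoint}
Every connected graph $G\ne C_5$ with at least three vertices has a coloring, using all three colors,
in which no two deficient vertices are adjacent.
\end{theorem}

Each color class is then isolating, and the smallest class gives Theorem~\ref{t:bound}.
The proof combines the periodic coloring of paths and cycles from~\cite{BG} with the idea of
B\"ohme et al.~\cite{BBGKS} of using depth-first search to find a spanning tree with independent leaves.
The shifting of chords is familiar from the study of randomly traceable graphs~\cite{CK}.
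\medskip

\begin{Proof}
Given a path $P=v_0\ldots v_t$ with $t\ge2$, run a depth-first search from $v_0$ that begins by following $P$,
and color each vertex by its depth modulo~$3$. A vertex with both a parent and a child is not deficient.
The childless vertices are pairwise nonadjacent, since every edge of $G$ joins a vertex to one of its ancestors.
So we are done unless $v_0$ is deficient and has a childless neighbor.

If $G$ has a cycle of length divisible by $3$, let $P$ run around it; then $v_0$ is not deficient.
If some longest path has nonadjacent ends, let it be $P$; then the neighbors of $v_0$ are among
$v_1,\dots,v_{t-1}$, and these have children.

So assume neither holds. A longest path closes up to a cycle, which is spanning because $G$ is connected.
Label it $0,1,\dots,n-1$ modulo $n$. If $ij$ is a chord, then $i+1,\dots,j,i,i-1,\dots,j+1$ is a
longest path, and so $i+1$ is adjacent to $j+1$. Hence a chord from $0$ to $m\le n/2$ would yield a triangle if $m=2$,
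and the $6$-cycle $0,1,2,m+2,m+1,m$ otherwise. Thus $G=C_n$. As $n\ne5$, we can color the cycle
by concatenating blocks $012$ and $0102$. Only the second and fourth vertices of the longer blocks are deficient,
and no two of these are adjacent.
\end{Proof}

\section{Graphs that Attain the Bound} \label{s:extremal}

A \textit{pendant} of a vertex $v$ in a connected graph $G$ is a bad component of $G-v$, and a vertex that
has a pendant is a \textit{hook}. To build a member of the family $\curlyG$ of~\cite{LMS}, start with any
connected graph, called the base. For each of its vertices $v$, take a new bad graph $P_v$ and join $v$ to a
nonempty subset of $P_v$; when $P_v$ is $C_5$, this subset must not be a vertex cover of $P_v$.

The family $\curlyE$ consists of the following graphs, where the cycle $C_n$ has vertices $0,1,\dots,n-1$ in order.
\begin{itemize}
\item[(E1)] The cycle $C_6$ with no chord, with chords $02,35$, or with chords $02,35,14$.
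\item[(E2)] The cycle $C_9$ with no chord, with chord $04$, or with chords $04,05$; and the last of these
with the edge $45$ deleted, which is two $5$-cycles sharing a vertex.
\item[(E3)] The cycle $C_9$ with chords $04,15$ and any subset of the chords $05,68$.
\item[(E4)] The cycle $C_{12}$ with chords $\{0,4\}$, $\{1,5\}$, $\{6,10\}$, $\{7,11\}$ and any subset of the
chords $\{0,5\}$, $\{6,11\}$.
\end{itemize}
None of these has a hook, so none is in $\curlyG$. As in~\cite{BG}, the numbers of isomorphism classes
of orders $6$, $9$, and $12$ are three, eight, and three.

\begin{theorem} \textup{\cite{BG}} \label{t:main}
The extremal graphs are exactly the members of $\curlyG\cup\curlyE$. In particular, every extremal graph
with more than $12$ vertices is in $\curlyG$.
\end{theorem}

Until Section~\ref{s:converse}, let $G$ be an extremal graph of order $n$. We write $u\sim v$ when $u$ and $v$ are adjacent.

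\subsection{Removing a Star}

By a \textit{star with center} $x$ we mean a set consisting of $x$ and at least two of its neighbors.
Paying one vertex to remove a star is a standard step in this subject~\cite{BFK,BG,CH}.
We use it in the following form.

\begin{lemma} \label{l:star}
Let $S$ be a star with center $x$. If $|S|\ge4$, or if some component of $G-S$ has order not divisible by $3$,
then $G-S$ has a bad component that contains no neighbor of $x$.
\end{lemma}
\begin{Proof}
Suppose every bad component contains a neighbor of $x$. Deleting that neighbor leaves $K_1$ or $P_4$, whose
isolation numbers are $0$ and $1$. Applying Theorem~\ref{t:bound} to the other components, we obtain an
isolating set of $G$ consisting of $x$ and at most $\lfloor |F|/3\rfloor$ vertices from each component $F$ of $G-S$. So
\[
\frac n3 \;\le\; 1+\sum_F\left\lfloor\frac{|F|}{3}\right\rfloor \;\le\; 1+\frac{n-|S|}{3}\;\le\;\frac n3 .
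\]
Equality forces $|S|=3$ and every $|F|$ to be divisible by $3$.
\end{Proof}

\subsection{When $G$ has a Hook}

\begin{claim}
If $G$ has a hook, then $G$ is in $\curlyG$.
\end{claim}
\begin{Proof}
Choose a maximal set $B$ of hooks, with a pendant $P_v$ for each $v\in B$, such that $B$ induces a connected
subgraph and the sets $\{v\}\cup V(P_v)$ are disjoint. Let $U$ be the union of these sets.

Suppose $U\neq V(G)$. Then some $z\notin U$ has a neighbor $v$ in $U$, and necessarily $v\in B$.
Let $p$ be a neighbor of $v$ in $P_v$. Removing the star $\{v,p,z\}$ leaves the component $P_v-p$ of order $1$ or~$4$.
By Lemma~\ref{l:star} it also leaves a bad component $Q$ with no neighbor of $v$. Since $Q$ lies outside $P_v$,
it has no neighbor of $p$ either, and so it is a pendant of $z$. The set $U$ is connected in $G-z$ and
contains $v\notin Q$, so it is disjoint from $Q$. Thus $z$ can be added to $B$, a contradiction.

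Hence $U=V(G)$. Finally, if the neighbors of some $v\in B$ formed a vertex cover of a $5$-cycle $P_v$, then $B$ and one suitable
vertex from each of the other $5$-cycle pendants would form an isolating set of size $n/3-1$.
\end{Proof}

From now on, assume that $G$ has no hook. In particular $n\ge6$.

\subsection{When $G$ has a Cut-Vertex}

\begin{claim}
If $G$ has a cut-vertex $v$, then $G$ is two $5$-cycles sharing $v$.
\end{claim}
\begin{Proof}
Take neighbors $z_1,z_2$ of $v$ in distinct components $F_1,F_2$ of $G-v$. A bad component of $G-\{v,z_1,z_2\}$ with
no neighbor of $v$ would be a pendant of $z_1$ or $z_2$. So by Lemma~\ref{l:star}, all components of
$G-\{v,z_1,z_2\}$ have order divisible by $3$. Thus $|F_1|\equiv|F_2|\equiv1 \pmod 3$, while any third component of $G-v$
has order divisible by $3$. Since $F_1$ and $F_2$ were arbitrary, there is no third component.

Let $F$ be either component, and suppose $|F|>1$. We first note:
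\begin{itemize}
\item[$(*)$] \textit{If $zy$ is an edge of $F$ with $z\sim v$, then $F-y$ has a bad component $Q(z,y)$ that avoids $z$
and contains a neighbor of $v$.}
\end{itemize}
Indeed, removing the star $\{z,v,y\}$ leaves the other component of $G-v$ intact, and its order is $1$ modulo $3$.
So Lemma~\ref{l:star} gives a bad component with no neighbor of $z$, necessarily inside $F$. It is a component
of $F-y$, and it contains a neighbor of $v$ because $y$ is not a hook.

Consider any $Q=Q(z,y)$. Let $z'$ be a neighbor of $v$ in $Q$, and let $y'$ be any neighbor of $z'$ in $Q$.
The vertices of $F-y'$ split into the two connected graphs $Q-y'$ and $F-Q$, and the first contains $z'$.
Therefore $Q(z',y')=F-Q$, and $y'$ is the only vertex of $Q$ with a neighbor in $F-Q$. Since $y'$ was arbitrary,
$z'$ has only one neighbor in $Q$, and so $Q$ is $K_2$. The same conclusion applies to $Q(z',y')$.
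Hence $F$ is the path $zyy'z'$. As $F-z$ and $F-z'$ are connected, $(*)$ shows that neither $y$ nor $y'$ is adjacent to~$v$.

So each of $F_1$ and $F_2$ induces, together with $v$, either $K_2$ or $C_5$. If one of them were a single vertex,
then that vertex would be a hook.
\end{Proof}

\subsection{When $G$ is $2$-Connected but not Hamiltonian}

We show that this case does not occur. Let $C$ be a longest cycle, labeled $0,1,\dots,c-1$ modulo $c$.
As usual, no component of $G-C$ is adjacent to two consecutive vertices of $C$; and if a vertex off $C$
has distinct neighbors $u,w$ on $C$, then $u+1\not\sim w+1$ and $u-1\not\sim w-1$.
Let $Q_u$ be the subgraph of $G$ induced by $V(C)-\{u-1,u,u+1\}$.

\begin{claim} \label{c:opposite}
If a vertex $u$ of $C$ has a neighbor $z$ off $C$, then $Q_u$ is bad, and every edge leaving $Q_u$
ends at $u-1$, $u+1$, or $z$. In particular, $c$ is $5$ or $8$.
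\end{claim}
\begin{Proof}
By Lemma~\ref{l:star}, the graph $G-\{u,u-1,u+1,z\}$ has a bad component $Q$ with no neighbor of $u$.
We must show that $Q=Q_u$. By $2$-connectivity, two disjoint edges join $Q$ to $\{u-1,u+1,z\}$.
If $Q$ were disjoint from $C$, these edges would give a detour that lengthens $C$. So $Q$ contains $Q_u$, and $c\le|Q|+3$.
The two edges also lie on a cycle through $u$, of length $5$ if $Q$ is $K_2$, and of length at least $7$ if $Q$
is $C_5$ (go the long way around $Q$). Hence $Q=Q_u$, unless $Q$ is $C_5$ and $c=7$.

In that case take $u=0$. Then $Q$ consists of $2,3,4,5$ and a vertex $q$ off $C$ adjacent to $2$ and $5$.
The same argument for the edge $2q$ gives a vertex $q'\ne q$ off $C$ adjacent to $4$ and $0$.
But then $2,q,5,6,0,q',4,3$ is an $8$-cycle.
\end{Proof}

Say $0$ has a neighbor $z$ off $C$. The component of $G-C$ containing $z$ has a second neighbor $w$ on $C$,
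and we may assume that $2\le w\le c/2$. By Claim~\ref{c:opposite}, $w\sim z$.
Applying the claim to both $0$ and $w$, we see that a component of $G-C-z$ can be adjacent only to $z$ and to
$\{-1,0,1\}\cap\{w-1,w,w+1\}\subseteq\{1\}$. By $2$-connectivity it would be adjacent to both $z$ and $1$, which lengthens $C$.
So $z$ is the only vertex off $C$. There are four possibilities.
\begin{itemize}
\item If $c=5$, then $w=2$. Claim~\ref{c:opposite} excludes chords at $0$ and $2$, and the maximality of $C$ excludes
$13$ and $41$. So $G-z$ is $C_5$, and $z$ is a hook.
\item If $c=8$ and $w=2$, then the $5$-cycle $Q_2$ contains the edge $40$, which joins $Q_0$ to $0$.
\item If $c=8$ and $w=3$, then the $5$-cycles $Q_0$ and $Q_3$ contain the edges $62$ and $15$, and so
$z,0,7,6,2,1,5,4,3$ is a Hamiltonian cycle.
\item If $c=8$ and $w=4$, then $\{z,3,7\}$ is independent by the maximality of $C$. So $\{1,5\}$ is isolating, although $n=9$.
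\end{itemize}
Each is a contradiction.

\subsection{When $G$ is Hamiltonian}

Label a Hamiltonian cycle $0,1,\dots,n-1$ modulo $n$. We rotate and reflect the labels freely.

Suppose first that $n=6$. Every vertex has two adjacent non-neighbors, and so the chords form a matching.
A long chord, say $14$, forces $35$ and $02$. If there is a chord but no long one, say $02$, then $35$ is also
a chord, as otherwise $1$ is a hook. So $G$ is listed in (E1).

Now let $n\ge9$. Suppose $0<a<b<n$ with $a\equiv1$ and $b\equiv2 \pmod 3$. The cycle minus $\{0,a,b\}$ splits into
triples of consecutive vertices. Let $D(a,b)$ be the set of their middle vertices. That is, it consists of the labels
congruent modulo $3$ to $2$ between $0$ and $a$, to $0$ between $a$ and $b$, and to $1$ between $b$ and $n$.
This set has only $n/3-1$ vertices, and so
\begin{equation} \label{e:triple}
\textit{two of $0,a,b$ are adjacent, and neither is dominated by $D(a,b)$.}
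\end{equation}
We say that a chord from $i$ to $i+m$ has \textit{span} $m$, where $2\le m\le n-2$; read in the other direction
it has span $n-m$. Let $M=\{\,i : i-2\sim i+2\,\}$ be the set of midpoints of the chords of span~$4$.

\begin{claim} \label{c:chords}
\textup{(a)} No two elements of $M$ differ by $2$. \\
\textup{(b)} If a chord from $i$ has span $m\ge7$ with $m\equiv1\pmod3$, then $m=7$ and $i+3,i+4\in M$. \\
\textup{(c)} No span is divisible by $3$. Hence every chord has span $4$ or $7$ in one direction. \\
\textup{(d)} No two elements of $M$ differ by $3$.
\end{claim}
\begin{Proof}
(a) Say $2\in M$, so that $0\sim4$. Then $D(1,2)=\{4,7,\dots,n-2\}$ dominates $0$. By~(\ref{e:triple}) it does not
dominate $2$. Thus $n-2\not\sim2$, that is, $0\notin M$.

(b) Say $i=0$. For $a=1,4,\dots,m-6$, the set $D(a,a+4)$ contains $m$ and so dominates $0$; thus $a\sim a+4$.
Hence $3,6,\dots,m-4\in M$, and by reflection $4,7,\dots,m-3\in M$. By (a), the set $M$ does not contain
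both $4$ and $6$, and so $m=7$.

(c) Say $0\sim m$, where $m\le n/2$ is divisible by $3$. Then $D(1,n-1)$ dominates $0$, and so there is a chord
of span $n-2$ from $1$. By (b), we have $n=9$ and $5\in M$. Now $m=3$, so $D(1,5)$ dominates $0$, and thus $3\in M$.
This contradicts~(a).

(d) Say $2,5\in M$, so that $0\sim4$ and $3\sim7$. The $n/3-1$ vertices of $\{0\}\cup\{7,10,\dots,n-2\}$ dominate
everything except possibly $2$ and $5$, and these are nonadjacent by~(c), a contradiction.
\end{Proof}

So $M$ determines $G$, apart from one optional chord of span $7$ for each pair of consecutive elements of $M$.
\smallskip

\textit{Case 1: $n=9$.} Any two elements of $M$ differ by $\pm1$ or $\pm4$. If no two are consecutive, then up to
rotation $M$ is $\emptyset$, $\{2\}$, or $\{2,7\}$, and $G$ is listed in (E2). Otherwise, say $2,3\in M$.
The only other possible element is $7$, and the optional chord is $86$. So $G$ is listed in (E3).
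\smallskip

\textit{Case 2: $n\ge12$.} Apply~(\ref{e:triple}) with $(a,b)=(4,8)$ and rotate. For every~$i$,
\begin{equation} \label{e:three}
\textit{$i-2\in M$, or $i+2\in M$, or there is a chord of span $n-8$ from $i+4$.}
\end{equation}
In particular there is a chord, and so $M$ is nonempty by Claim~\ref{c:chords}. For $i\in M$ the third alternative
must hold, by part~(a). Hence $n$ is $12$ or $15$, by part~(b).

If $n=15$, then $i\in M$ implies $i+7,i+8\in M$. Repeating this gives $i+14,i+16\in M$, contrary to part~(a).

If $n=12$, then $i\in M$ implies $i+6\in M$. So $M$ is a union of residue classes modulo $6$, any two of which
are consecutive by parts (a) and~(d). By~(\ref{e:three}), the set $M$ meets $\{i-2,i+2,i+6\}$ for every $i$, and so
has elements of both parities. Thus $M=\{2,3,8,9\}$ up to rotation. The optional chords are $\{11,6\}$ and $\{5,0\}$,
and $G$ is listed in (E4).

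\subsection{When $G$ is in $\curlyG$ or $\curlyE$} \label{s:converse}

In view of Theorem~\ref{t:bound}, only the following lower bound remains. For $\curlyG$ it is from~\cite{LMS}.

\begin{claim}
If $G\in\curlyG\cup\curlyE$ has order $n$, then every isolating set $X$ of $G$ has at least $n/3$ vertices.
\end{claim}
\begin{Proof}
We use the fact that $X$ meets $N[u]\cup N[v]$ for each edge $uv$.

For $G\in\curlyG$, the set $X$ meets each $\{v\}\cup V(P_v)$. It does so at least twice when $P_v$ is $C_5$, since
no single vertex dominates a vertex cover of that cycle. In (E1), every vertex has two adjacent non-neighbors.

In (E2), suppose $|X|\le2$. By the edges $23$ and $67$, we have $X=\{p,q\}$ with $1\le p\le4$ and $5\le q\le8$.
The edges $12$ and $78$ exclude $p=4$ and $q=5$. Next $34$ and $56$ exclude $p=1$ and $q=8$, and then $01$ and $80$
exclude $p=3$ and $q=6$. But $\{2,7\}$ does not dominate any of $0,4,5$, and these span an edge.

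In (E3) and (E4), let $W=\{0,\dots,5\}$. The only edges leaving $W$ are $56$ and $\{0,n-1\}$.
By the edge $23$, the set $X$ meets $\{1,2,3,4\}$. Suppose $|X\cap W|=1$. By the edges $12$ and $34$, the
vertex of $X\cap W$ is $2$ or $3$. Then $4$ or $1$ is undominated, so both $0$ and $5$ must be dominated from outside $W$.
Thus
\[
|X\cap W|\ge2 \qquad\text{or}\qquad 6,\,n-1\in X .
\]
If $n=9$ and $|X|\le2$, it follows that $X\subseteq W$. Then the edges $67$ and $78$ force $X=\{5,0\}$, which misses
$\{1,2,3,4\}$. If $n=12$, the same statements hold with all labels shifted by $6$. So either $X$ has at least two
vertices in each half of the cycle, or it has one in one half and at least three in the other.
\end{Proof}

Theorem~\ref{t:main} follows.

\section{Further Thoughts}

The reduction to Hamiltonian graphs rests mainly on Lemma~\ref{l:star}, which has analogues for the
isolation of other subgraphs. It may therefore help with other problems in which sporadic extremal graphs occur.
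Also, Zhang et al.~\cite{ZYJ} conjectured partition theorems like Theorem~\ref{t:disjoint} for the isolation of
cliques and of cycles. It would be interesting to know whether a coloring along a search tree is of use there.

\end{document}
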